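\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Six plane waves tie every link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every knot or link is formed by vortex lines of a superposition of
six monochromatic plane waves. The number six is optimal: some links cannot be
obtained with five.

\medskip\noindent
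{\bf keywords:} vortex knots, nodal sets, Helmholtz equation, exponential sums
\end{abstract}

\section{Introduction}

In 1974 Nye and Berry \cite{NB} drew attention to the curves along which a complex
wave vanishes. They are now called vortex lines. The simplest fields in which they
occur are the exponential sums
$$\psi(r)=\sum_{j=1}^n c_j\,e^{ik_j\cdot r},\qquad r=(x,y,z),\quad c_j\in\CC,\quad k_j\in\RR^3 .$$
When all the frequencies $k_j$ are unit vectors, we have $\Delta\psi+\psi=0$, and
$\psi$ is a {\em superposition of $n$ plane waves}. A {\em vortex loop} is a closed
curve of zeros along which $d\psi$ has rank two, and a {\em vortex link} is a finite
union of vortex loops. A vortex link persists, up to isotopy, under $C^1$-small
perturbations of $\psi$.

Berry and Dennis \cite{BD} obtained torus knots as vortex loops by superposing Bessel
beams. Further knots were constructed in \cite{DK,R,B}, and some of them were observed
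in laser light. Enciso and Peralta-Salas \cite{EP} proved that every link is a vortex
link of some solution of the Helmholtz equation. With Torres de Lizaur \cite{EPT}, they
showed that this solution can be taken periodic, and so a finite sum of plane waves.
The proof is by approximation, and gives no bound on the number of waves.

At the other extreme, O'Holleran, Padgett and Dennis \cite{OPD} studied the topology
produced by very few waves. Three waves give parallel straight lines, and four give an
array of loops or of open curves. From five waves on, the patterns are irregular.
Between these two groups of results lies the following question.

\medskip\noindent
{\em Can a fixed number of plane waves produce all links? If so, what is the least
such number?}

\medskip\noindent
As far as we know, no finite bound was available, even for knots. We answer both parts.

\medskip\noindent
{\bf Theorem \ref{th:main}}
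{\em Every knot or link is isotopic to a vortex link of a superposition of six plane
waves. There are links for which five waves, or fewer, are not enough.}

\medskip
We first draw the link in a periodic net, which is essentially the zero set of a sum
$F$ of five exponentials. For a perturbation $f$ of $F$, the surface $|f|=\delta$ is a
system of tubes joined by short necks, and we arrange that the heights of the necks are
linearly independent over $\QQ$. A sixth exponential, of amplitude $\delta$, makes the
vortex lines wind along the tubes. By Kronecker's theorem, its frequency can be chosen
so that they leave every neck by the right exit.

Koseleff and Pecker \cite{KP} used this technique for billiard knots: lengths are shown
to be independent by means of square root singularities, and then one frequency decides
all the crossings (see also \cite{SV}). The unfolding of degenerate vortex lines by a
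weak extra wave appears in \cite{BD,De}. The smoothing of a grid-like nodal set with
prescribed signs is used in \cite{CS}, with an unbounded number of waves.

\section{Every link can be drawn in a cubic net}\label{net}

Let ${\cal N}\subset\RR^3$ be the union of the lines on which one coordinate is a fixed
even integer and another is a fixed odd integer. Its vertices are the integer points
whose coordinates do not all have the same parity. A vertex has {\em type} $j$ if the
parity of its $j$-th coordinate differs from that of the other two. Two lines cross
there, and both are perpendicular to the $j$-th axis.

A {\em corner} is a path made of two perpendicular unit steps. Its {\em sign} is the
product of the signs of these steps. At each vertex there are two opposite corners of
each sign $\sigma$. Pulling them apart in their plane gives the {\em smoothing of sign
$\sigma$}. We prescribe a sign $\sigma_j$ at the vertices of type $j$ in the slab
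$|x|\le5$:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
|x| & 0,\,3 & 1 & 2 & 4 & 5\\ \hline
\sigma_1 & + & + & - & + & -\\
\sigma_2 & + & - & - & + & -\\
\sigma_3 & + & \text{free} & \text{free} & \text{free} & \text{free}
\end{array}
\end{equation}

\begin{definition}
A route is a finite family of closed paths in ${\cal N}\cap\{|x|\le5\}$ which turn at
every vertex, with the signs \eqref{table}, and which together use no edge twice and no
vertex of type $3$ twice.
\end{definition}

We regard a route as a link, by smoothing the vertices that are used twice.

\begin{theorem}\label{th:route}
Every link is isotopic to a route contained in $\{y\ge1\}$.
\end{theorem}

\begin{proof}
From a vertex of type $3$, three steps parallel to the axes $y,z,x$ lead through
vertices of types $1$ and $2$ to another vertex of type $3$. They obey \eqref{table}
exactly when their signs are $(s\sigma_1\sigma_2,\ s\sigma_2,\ s)$ with $s=\pm1$. We
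call this a {\em move}. A move is determined by any one of its edges. In a sequence of
moves, the sign $s$ may always be kept, and it may be reversed when $3\nmid x$.

For $a=-5,-2,1,4$, a {\em road} in the slab $a\le x\le a+1$ is a doubly infinite
sequence of moves going back and forth between the two boundary planes. The signs of
its $y$- and $z$-steps are as follows.
$$
\begin{array}{c|cccc}
a & -5 & -2 & 1 & 4\\ \hline
\text{move from } x=a & (+,-) & (+,-) & (-,-) & (+,+)\\
\text{move from } x=a+1 & (-,-) & (+,+) & (-,+) & (-,+)\\
\text{direction of the road} & -z & +y & -y & +z
\end{array}
$$
So a road is an embedded helix of period $2$, weakly monotone in its direction. The
vertices of type $3$ in a plane $x=\text{const}$ form one orbit of the group
$\{0\}\times2\ZZ\times2\ZZ$. Hence so do the roads of a given slab.

A {\em ramp} is a sequence of moves with constant $s$ which crosses the gap between two
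of the four slabs. Each of its ends lies on a road. Given two roads with perpendicular
directions, we can translate a ramp by the same group so that it leads from the first
to the second.

Take an oriented diagram of the link in the $(y,z)$-plane, seen from $x=+\infty$.
Rotating a small disc around each crossing, and then approximating by staircases, we
may assume that all sides are parallel to the axes and that every overpass has direction
$+z$. Enlarge the diagram by a large factor, and place it far inside $\{y>0\}$. Replace
each side by a piece of a road with the same direction, whose projection is at bounded
distance from that side. Join consecutive pieces by ramps. Two non-consecutive pieces
are far apart or lie in disjoint slabs. Thus no vertex of type $3$ is repeated, hence
no edge is repeated, and we have a route.

After smoothing the double vertices, perturb the resulting embedded polygons slightly,
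so that each ramp is strictly monotone in $x$, and each piece of road is strictly
monotone in its direction and stays in its slab. A strictly monotone arc can be
straightened within its convex hull, with fixed ends. The interior of a ramp lies
strictly between the slabs of its two roads, so all the pieces can be straightened
without meeting. Finally, keeping $x$ fixed, slide their ends by a bounded distance to
the points above the corners of the diagram. The link obtained projects onto the
diagram. Its crossings are correct, since the direction $+z$ occupies the highest slab.
\end{proof}

\section{Five exponentials which vanish on the net}\label{five}

Put $E_1=e^{i\pi(y+z)}$, $E_2=e^{i\pi(z+x)}$, $E_3=e^{i\pi(x+y)}$, and $B=1+E_1+E_2+E_3$. Then
$$B=4e^{i\pi(x+y+z)/2}\Bigl(\cos\frac{\pi x}2\cos\frac{\pi y}2\cos\frac{\pi z}2
+i\sin\frac{\pi x}2\sin\frac{\pi y}2\sin\frac{\pi z}2\Bigr).$$
The zero set of $B$ is ${\cal N}$, and $dB$ has rank two on the open edges. The function
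$\chi_j=(1+E_j)/2$ equals $1$ at the vertices of type $j$, and $0$ at the other vertices.
Moreover $\chi_1+\chi_2+\chi_3=1$ on ${\cal N}$. For real $\eps,\xi_1,\xi_2,\xi_3$ we set
$$F=\eps\Bigl(e^{i\kappa\cdot r}+\sum_j\xi_j\chi_j\Bigr)-B,\qquad \kappa=\pi\,(2/3,\,2,\,0).$$
This is a sum of five exponentials, and $F(-r)=\overline{F(r)}$. It is periodic under
the lattice $\Lambda$ of integer vectors with $x\equiv y\equiv z \pmod 2$ and $3\mid x$.
The vertices of a given type with $3\nmid x$ form a single orbit under $\Lambda$ and
$r\mapsto-r$.

\begin{definition}
A zero $p$ of $F$ is a node if there are a constant $\omega_p$ of modulus $1$ and
analytic coordinates $(u,v,w)$ centred at $p$ such that
$$\omega_pF=uv+c(w)+iw,\qquad c\ \text{real},\quad c(w)=O(w^2).$$
The $u$- and $v$-axes are its branches. Let $h$ be a nonzero linear form on $\RR^3$,
called the height. The node is slanted if $h_uh_v\ne0$ at $p$, and then $\eta_p$ denotes
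the sign of this product. It is level if $h_u=h_v=0$ and $h_{uu}h_{vv}<0$ at $p$.
\end{definition}

Our nodes will be close to vertices of ${\cal N}$. We always take $\omega_p$ close to
$1$, with $u$ and $v$ increasing in the positive directions of the two lines of ${\cal N}$.

\begin{proposition}\label{prop:F}
For small $\eps>0$ there are numbers $\xi_j=\frac12+O(\eps)$ and a height $h(r)=n\cdot r$,
with $n=(O(\eps),O(\eps),1)$, which have the following properties.

{\rm (i)} The set $\Gamma=F^{-1}(0)$ is obtained from ${\cal N}$ by the positive
smoothing of all vertices with $3\mid x$, followed by a small isotopy. The other
vertices become nodes, and $dF$ has rank two on the rest of $\Gamma$.

{\rm (ii)} The nodes of type $3$ are level. The nodes of type $j=1,2$ are slanted, and
their sign $\eta_p=\eta_j$ depends only on $j$.
\end{proposition}

\begin{proof}
In coordinates $(X,Y,Z)$ centred at a vertex of type $3$, we have
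\begin{equation}\label{localB}
B=1+e^{i\pi(X+Y)}-e^{i\pi Z}\bigl(e^{i\pi X}+e^{i\pi Y}\bigr).
\end{equation}
At the vertex $d(-B)=2\pi i\,dZ$, and on the plane $Z=0$ the leading term of $-B$ is
$\pi^2XY$. The other types are similar. Take $w=\im F$ as a coordinate, and apply the
Morse lemma with parameters to $\re F$. Near a vertex of type $j$ and abscissa $x$ we
get $F=uv+c(w)+iw$, where everything is analytic in $(\eps,\xi)$, and
$$c(0)=\eps\bigl(\cos(2\pi x/3)+\xi_j\bigr)+O(\eps^2),\qquad c'(0)=O(\eps).$$
By the implicit function theorem, there is an analytic choice $\xi_j(\eps)=\frac12+O(\eps)$
for which $c(0)=0$ at three vertices of abscissa $1$, one of each type. Multiplying $F$
by a unit constant $1+O(\eps)$ makes $dF$ imaginary at such a singular zero, and a second
use of the Morse lemma shows that it is a node. By symmetry, all the vertices with
$3\nmid x$ become nodes. If $3\mid x$ we have $c(0)>0$, and the zero set $w=0$, $uv=-c(0)$
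is the positive smoothing. Since $F$ is periodic, this proves (i).

By symmetry, it suffices to prove (ii) at the nodes near $(1,1,0)$, $(2,1,0)$ and
$(1,2,0)$, which have types $3$, $2$ and $1$. Let $h=z+n_1x+n_2y$ be the form which
vanishes on the tangents of both branches at the first node. These two branches continue
to the other two nodes, and they depend analytically on $\eps$, also near the nodes.

Use \eqref{localB} at $(1,1,0)$. Along the branch close to the $X$-axis put $s=\pi X/2$.
To first order in $\eps$, the equation $F=0$ reads
$$-2\pi e^{is}\,(Y\sin s+iZ\cos s)=\eps\Bigl(e^{i(2\pi/3+4s/3)}+\frac12\Bigr).$$
On the other branch $X$ and $Y$ are exchanged, and $4s/3$ becomes $4s$. Hence
$$Z=-\frac{\eps}{2\pi}\,\zeta(s)+O(\eps^2),\qquad
\zeta(s)=\frac{\sin(2\pi/3+as)-\frac12\sin s}{\cos s},$$
where $a=1/3$ on the first branch and $a=3$ on the second. In both cases the numerator
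vanishes at $s=\pi/2$, and the formula extends there by continuity. Along each branch
we therefore have, in the $C^2$ sense,
$$h=\text{const}-\frac{\eps}{2\pi}\bigl(\zeta(s)-\zeta'(0)s\bigr)+O(\eps^2).$$
A direct computation gives
$$\zeta'(0)=-\frac{a+1}2,\qquad \zeta''(0)=\frac{\sqrt3}2\,(1-a^2),\qquad
\zeta'(\pi/2)=\frac{a^2-1}4 .$$
The two values of $\zeta''(0)$ have opposite signs, so the first node is level. Since
$\zeta'(\pi/2)-\zeta'(0)=(a+1)^2/4\ne0$, each branch reaches the next node with a nonzero
derivative of $h$. The second branch of that node is nearly parallel to the $z$-axis, so
the node is slanted. Finally, $r\mapsto-r$ reverses $u$, $v$ and $h$, and so preserves
$\eta_p$.
\end{proof}

From now on, ``horizontal'', ``lower'' and ``upper'' refer to $h$. By (i), a route may be
viewed as a family of closed paths in $\Gamma$.

\section{Making the necks independent}\label{necks}

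For $\tau,t\in\RR^3$ and small $\delta>0$, consider the sum of five exponentials
\begin{equation}\label{f}
f=\eps\,e^{i(\kappa+\delta\tau/\eps)\cdot r}+\sum_j(\eps\xi_j+\delta t_j)\chi_j-B .
\end{equation}
On compact sets $f=F+\delta G+O(\delta^2)$, where
$G=i(\tau\cdot r)e^{i\kappa\cdot r}+\sum t_j\chi_j$. For each node $p$ we put
$\mu_p=\re\bigl(\omega_pG(p)\bigr)$.

\begin{lemma}\label{lem:mu}
Let $\eps$ be small, and let ${\cal R}$ be a route in $\{y\ge1\}$. There are $\tau$ and
$t=(t_1,t_2,0)$ such that:

{\rm (a)} at each slanted node of ${\cal R}$ we have $0<|\mu_p-\eta_p|<1$, and the sign
of $\mu_p-\eta_p$ is the one prescribed in \eqref{table};

{\rm (b)} at the level nodes of ${\cal R}$, the numbers $\mu_p$ are distinct and lie in
$(-1,1)$.

\noindent
If $t_3$ is allowed to vary, all the numbers in {\rm (b)} increase by $At_3$, with the
same constant $A>0$.
\end{lemma}

\begin{proof}
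Start with $\tau=(-1/(5\sqrt3),0,0)$ and $t=(\eta_1,\ \eta_2-\frac14,\ 0)$. At a vertex
of type $j$ with $|x|=1,2,4,5$ we find
$$\re G=t_j+\nu/10,\qquad \nu=1,\,-2,\,4,\,-5\ \text{ respectively}.$$
For this $\tau$, the function $G$ is periodic in $y$ and $z$. So
$\mu_p=t_j+\nu/10+O(\eps)$, uniformly over these nodes. The signs of $\nu/10$ are
$+,-,+,-$, and those of $\nu/10-1/4$ are $-,-,+,-$. This gives (a) and the inequalities
in (b). They remain true at the finitely many nodes of ${\cal R}$ when $\tau$ is moved
slightly, so we may assume that its coordinates are linearly independent over $\QQ$.

Fix a level node $p_0$. Every level node has the form $p=\pm(p_0+\lambda)$ with
$\lambda\in\Lambda$. Since $G(-r)=\overline{G(r)}$ and $\omega_{-p}=\overline{\omega_p}$,
we have
$$\mu_p=\mu_{p_0}+(\tau\cdot\lambda)\,\re\bigl(i\omega_{p_0}e^{i\kappa\cdot p_0}\bigr).$$
The last factor is close to $\pm\sqrt3/2$. No two nodes of ${\cal R}$ are opposite, so
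its level nodes have distinct $\lambda$, and (b) follows. The same symmetries give the
last assertion, with $A=\re(\omega_{p_0}\chi_3(p_0))=1+O(\eps)$.
\end{proof}

We fix $\eps,{\cal R},\tau,t_1,t_2$, and keep $\delta$ and $t_3$ as small parameters. Let
us describe the surface $S=\{|f|=\delta\}$ near a node $p$ of ${\cal R}$. The Morse lemma
gives coordinates on a fixed neighbourhood of $p$ in which
\begin{equation}\label{normal}
\omega_pf=uv+c(w)+iw,\qquad c(w)=\mu_p\delta+O(w^2+\delta^2).
\end{equation}
They depend analytically on $(\delta,t_3)$, and reduce to the previous ones for
$\delta=0$. Let $h_0$ be the height of their origin. Put
$$u=\sqrt\delta\,U,\qquad v=\sqrt\delta\,V,\qquad w=\delta W .$$
Put $H=(h-h_0)/\sqrt\delta$ if $p$ is slanted, and $H=(h-h_0)/\delta$ if $p$ is level.
Then $\omega_pf/\delta$ and $H$ are analytic in $(U,V,W,\sqrt\delta,t_3)$, including at
$\delta=0$. There they take the {\em model} form
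$$
\frac{\omega_pf}\delta=UV+\mu_p+iW,\qquad
H=\begin{cases}\alpha U+\beta V& \text{if $p$ is slanted,}\\
\gamma W+q(U,V)&\text{if $p$ is level.}\end{cases}
$$
Here $\sgn(\alpha\beta)=\eta_p$, $\gamma\ne0$, and $q=q_1U^2+q_2UV+q_3V^2$ with
$q_1q_3<0$. The model surface $(UV+\mu_p)^2+W^2=1$ is smooth because $|\mu_p|\ne1$, and
$H$ is proper on it.

At a level node, the restriction of the model function to a horizontal plane is
\begin{equation}\label{Q}
\mu_p+iH/\gamma+Q(U,V),\qquad Q=UV-iq/\gamma .
\end{equation}
The Jacobian of $Q$ is a nonzero multiple of $q_1U^2-q_3V^2$, which vanishes only at the
origin. So the homogeneous quadratic map $Q:\RR^2\to\CC$ is a double cover, branched at
the origin.

For large $M$, each of the planes $H=\pm M$ meets the model solid $|f|\le\delta$ in two
discs, and $f/\delta$ maps each of them diffeomorphically onto the unit disc. This
follows from \eqref{Q} at a level node. At a slanted node it holds because the critical
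value of $UV$ on the line $\alpha U+\beta V=\pm M$ is large. There is one disc across
each of the four half-branches. We call their boundaries the {\em gates} of $p$, and we
call $S_p=S\cap\{|H|\le M\}$, taken near $p$, the {\em junction}. Since the model
junction is compact, these properties remain true for small $\delta>0$.

Let $p$ be level. At a critical point of $H$ on the model surface, the Lagrange
equations give
$$2q_1U+mV=mU+2q_3V=0$$
for some real $m$. The determinant $4q_1q_3-m^2$ is negative. Hence $U=V=0$ and
$W=\pm\sqrt{1-\mu_p^2}$. The matrix of this system is also the Hessian, so both points
are nondegenerate saddles. For small $\delta$, therefore, $h$ has exactly two critical
points on $S_p$, a lower saddle $p_-$ and an upper saddle $p_+$. Two tubes merge at $p_-$,
and separate again at $p_+$. The height of the neck between them is
$$\ell_p=h(p_+)-h(p_-).$$

\begin{proposition}\label{prop:indep}
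There are arbitrarily small $\delta>0$ and $t_3$ such that the numbers $\ell_p$, where
$p$ runs over the level nodes of ${\cal R}$, are linearly independent over $\QQ$.
\end{proposition}

\begin{proof}
Here $\mu_p$ denotes the value for $t_3=0$. The function $\ell_p/\delta$ is analytic in
$(\sqrt\delta,t_3)$ near $(0,0)$. For $\delta=0$ it equals
$$2|\gamma_p|\sqrt{1-(\mu_p+At_3)^2}.$$
Suppose that a nontrivial integer combination $\sum m_p\ell_p/\delta$ vanishes
identically. Among the nodes with $m_p\ne0$, take the one with the largest $\mu_p$. The
relation between the square roots extends by analyticity to $0\le At_3<1-\mu_p$. At the
right end of this interval the derivative of the term indexed by $p$ is unbounded. By
Lemma \ref{lem:mu} (b), the derivatives of the other terms are bounded. This is a
contradiction.

So each nontrivial relation holds only on a set of parameters of measure zero, and there
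are countably many relations.
\end{proof}

\section{The sixth wave}\label{sixth}

We now fix $\delta$ and $t_3$, and we put
$$\psi=f-\delta\,e^{i(Nh+\varphi)},$$
where $N$ is a large real number. On $S$ we consider the circle-valued function
$\Theta=Nh-\arg f$. The zero set of $\psi$ is the level set $\Theta=-\varphi$ in $S$, and
$d\psi$ has rank two at the regular points of this level set. On each gate, $\Theta$ is a
diffeomorphism onto the circle. So the zero set crosses each gate exactly once, and
transversally.

Suppose that $-\varphi$ is a regular value of $\Theta$ on a junction $S_p$. Then the zero
set in $S_p$ consists of two arcs, and possibly of closed curves. The arcs connect the
four gates in pairs. We say that $p$ {\em is set to} $\sigma$ if this pairing of the
half-branches is that of the smoothing of sign $\sigma$.

\begin{lemma}\label{lem:slant}
If $N$ is large, each slanted node $p$ of ${\cal R}$ is set to $\sgn(\mu_p-\eta_p)$, for
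every regular value $-\varphi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mu} (a), either $\eta_p\mu_p>1$ or $|\mu_p|<1$. In the first case $S_p$
consists of two disjoint tubes around the hyperbola $UV=-\mu_p$, $W=0$. This is the
smoothing of sign $\sgn\mu_p=\eta_p$.

Suppose that $|\mu_p|<1$. In the model we have $\eta_pUV\le H^2/(4|\alpha\beta|)$. So
there is $d>0$ such that $\omega_pf/\delta$ omits the value $\eta_p$ on
$S_p\cap\{|H|\le2d\}$, for all small $\delta$. On this set $\arg f$ has a continuous
branch with values in an interval of length $2\pi$. Along a curve of zeros contained in
it, $Nh-\arg f$ is constant, and so $h$ varies by at most $2\pi/N$. Hence, for large $N$,
the arcs issuing from the gates do not reach the slice $|H|\le d$. One of them joins the
two lower gates and the other joins the two upper gates. This is the smoothing of sign
$-\eta_p$.
\end{proof}

\begin{lemma}\label{lem:level}
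Let $p$ be a level node of ${\cal R}$. There are a sign $\rho_p$, and real functions
$a_p(N)$ and $b_p(N)$ defined for large $N$, with
$$a_p(N)=N\ell_p/2+\mathrm{const}+o(1),$$
which have the following property. If $D=\cos a_p(N)-\cos(b_p(N)+\varphi)$ is not zero,
then $-\varphi$ is a regular value of $\Theta$ on $S_p$, and $p$ is set to $\rho_p\sgn D$.
\end{lemma}

\begin{proof}
On $S_p$, the form $d\Theta/N$ tends to $dh$ in the $C^1$ topology. So for $N\ge N_0$ the
function $\Theta$ has exactly two critical points, which are saddles
$p_\pm(N)=p_\pm+O(1/N)$. Its critical values have smooth real lifts
$$\theta_\pm(N)=Nh(p_\pm)-\arg f(p_\pm)+O(1/N),\qquad \theta_\pm'(N)=h(p_\pm(N)).$$
Put $a_p=(\theta_+-\theta_-)/2$ and $b_p=(\theta_++\theta_-)/2$. Then
$$D=2\sin\frac{\theta_++\varphi}2\;\sin\frac{\theta_-+\varphi}2,$$
which vanishes exactly when $-\varphi$ is a critical value.

Since $|\mu_p|<1$, formula \eqref{Q} shows that $C=S_p\cap\{H=0\}$ is a single circle, on
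which $\Theta$ is a covering of degree $\pm2$. It cuts $S_p$ into two pairs of pants. A
regular level set of $\Theta$, with its natural orientation, crosses $C$ twice, both
times in the same direction.

We claim that this level set has no closed component. Such a component cannot cross $C$,
so it lies in one pair of pants. The degree of $\Theta$ is zero on it, and is nonzero on
each of the three boundary circles. So it is not parallel to the boundary, and it bounds
a disc. But then $\Theta$ has a local extremum in this disc, which is impossible.

Thus the level set consists of two arcs, each going from a lower gate to an upper gate.
The two lower gates belong to the same branch, so the pairing is one of the two
smoothings. Let $\sigma(N,\varphi)$ be its sign. It is locally constant where $D\ne0$.

When the level passes through exactly one saddle, the level set undergoes an oriented
band move. A band joining an arc to itself would create a closed component. So the band
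joins the two arcs, and their upper ends are exchanged. Hence $\sigma$ changes sign,
just as $D$ does. The parameters for which the level contains both saddles are isolated,
because $\theta_+-\theta_-$ is strictly increasing. Their complement in the half-plane
$N\ge N_0$, $\varphi\in\RR$ is connected, so $\sigma\sgn D$ is a constant $\rho_p$.
\end{proof}

The two arcs in a neck twist around each other many times. This does no harm, because a
route uses only one of them.

\begin{proposition}\label{prop:link}
Let $N$ be large, and let $-\varphi$ be a regular value of $\Theta$ on the part of $S$
near ${\cal R}$. Suppose that each level node of ${\cal R}$ is set to the sign of the
corner of ${\cal R}$ at this node. Then $\psi$ has a vortex link isotopic to ${\cal R}$.
\end{proposition}

\begin{proof}
Away from the nodes, the solid $|f|\le\delta$ is a thin tube around $\Gamma$. Near a node,
by \eqref{normal}, it is the set of points for which $(uv,w)$ lies in a nearly round disc
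of centre $(-\mu_p\delta,0)$ and radius $\delta$. If $|\mu_p|>1$, this is a pair of tubes
around the smoothing of sign $\sgn\mu_p$. If $|\mu_p|<1$, it is a regular neighbourhood
of the cross $uv=w=0$.

At each slanted node with $|\mu_p|<1$, remove the slice $|H|<d$ used in
Lemma \ref{lem:slant}. This leaves a pair of tubes around the smoothing of sign $-\eta_p$.
At each level node, cut off the two tubes not used by ${\cal R}$ along the discs bounded
by their gates. By Lemma \ref{lem:mu} (a), the parts which follow ${\cal R}$ are now
disjoint solid tori, and their cores form a link isotopic to ${\cal R}$.

Between two consecutive junctions, $S$ is an annulus bounded by two gates. The zero set
of $\psi$ in this annulus is a compact $1$-manifold with exactly two boundary points, so
it contains an arc joining the two gates. By Lemma \ref{lem:slant} and our hypothesis,
the arcs in the junctions connect these arcs in the order given by ${\cal R}$. They avoid
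the removed slices. So we obtain a vortex loop on the boundary of each solid torus. It
meets a meridian, namely a gate, once and transversally. Therefore it is isotopic to the
core within that solid torus.
\end{proof}

\section{Five waves are not enough}\label{lower}

\begin{proposition}\label{prop:five}
The vortex loops of a sum of at most five exponentials belong to at most $26$ knot types.
\end{proposition}

\begin{proof}
Fix finitely many vortex loops. They persist under small perturbations. So we may assume
that there are five nonzero coefficients $c_j$, and that the frequencies affinely span
$\RR^3$. Choose $\lambda\in\RR^5\setminus\{0\}$ with $\sum\lambda_j=0$ and
$\sum\lambda_jk_j=0$. The phases $\theta_j=k_j\cdot r+\arg c_j$ identify $\RR^3$ with a
hyperplane $\lambda\cdot\theta=\text{const}$ of $E=\RR^5/\RR(1,\dots,1)$. Put $a_j=|c_j|$,
and consider the space of plane pentagons
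$$\Sigma=\Bigl\{\theta:\ \sum a_je^{i\theta_j}=0\Bigr\}\subset E/2\pi\ZZ^5 .$$
Our loops are compact regular level curves of $\lambda\cdot\theta$ on the preimage of
$\Sigma$ in $E$.

We may perturb $a$ and $\lambda$ again. For generic $a$, the space $\Sigma$ is a closed
orientable surface with at most two components \cite{KM}. Almost every linear form is a
Morse function on its preimage, and this condition is open since $\Sigma$ is compact. So
we may take $\lambda$ rational, and then integral after scaling. Now
$g=\lambda\cdot\theta$ is a circle-valued Morse function on $\Sigma$.

At a critical point of $g$ there is a multiplier $m\in\CC\setminus\{0\}$ with
$\lambda_j=\re(ma_je^{i\theta_j})$ for all $j$. After a rotation of the pentagon, this
means that $a_je^{i\theta_j}=\rho\lambda_j+iy_j$, where
$$\rho>0,\qquad \sum y_j=0,\qquad y_j^2+\rho^2\lambda_j^2=a_j^2\quad(1\le j\le5).$$
These are five quadratic equations on a space of dimension five. By Sard's theorem, a
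last perturbation of $a$ makes all their real solutions nondegenerate. By B\'ezout's
theorem there are at most $32$ of them, and at most $16$ have $\rho>0$. So $g$ has at
most $16$ critical points.

Remove from $\Sigma$ the components of level sets which contain critical points. What is
left is a union of open annuli and of at most two tori, all fibred by level circles. A
removed component with $l$ critical points is adjacent to at most $3l$ ends of annuli.
Hence there are at most $24$ annuli, and at most $26$ pieces in all.

Each of our loops is a closed lift of a level circle. Suppose that two of them lie over
the same piece. Lifting a path of level circles, we get an isotopy from the first loop to
a translate of the second, through curves contained in parallel hyperplanes. So the two
loops have the same knot type.
\end{proof}

\section{Proof of the theorem}

We need Kronecker's theorem in its continuous form \cite[Theorem 444]{HW}.

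\begin{theorem}[Kronecker]
Let $\ell_1,\dots,\ell_m$ be real numbers which are linearly independent over $\QQ$. For
every $N_0$, the points $(N\ell_1,\dots,N\ell_m)$, with $N\ge N_0$ real, are dense in
$\RR^m/\ZZ^m$.
\end{theorem}

\begin{theorem}\label{th:main}
Every knot or link is isotopic to a vortex link of a superposition of six plane waves.
There are links for which five waves, or fewer, are not enough.
\end{theorem}

\begin{proof}
Fix a small $\eps$. By Theorem \ref{th:route}, the link is isotopic to a route
${\cal R}\subset\{y\ge1\}$. Choose $f$ by Lemma \ref{lem:mu} and
Proposition \ref{prop:indep}, with $\delta/\eps$ small. For each level node $p$ of
${\cal R}$, let $\sigma_p$ be the sign of the corner of ${\cal R}$ at $p$.

By Kronecker's theorem, there are arbitrarily large $N$ for which every $\cos a_p(N)$ is
as close as we wish to $\rho_p\sigma_p$. By Lemma \ref{lem:level}, the node $p$ is then
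set to $\sigma_p$ for all $\varphi\in[0,2\pi]$ outside a set of arbitrarily small measure.
Choose $\varphi$ outside these finitely many sets. By Sard's theorem we can also make
$-\varphi$ a regular value. Then, by Proposition \ref{prop:link}, the sum of six
exponentials $\psi$ has a vortex link isotopic to ${\cal R}$.

It remains to give the six frequencies the same length. Write a frequency as
$k=\pi\bigl((X,Y,0)+Zn\bigr)$. The sixth frequency is $(X,Y,Z)=(0,0,N/\pi)$. One frequency
of $f$ is $0$. As $\eps$ and $\delta/\eps$ tend to zero, the other four tend to
$$(0,1,1),\qquad(1,0,1),\qquad(1,1,0),\qquad(2/3,2,0).$$
These four points and the origin lie on the elliptic paraboloid
$$Z=P_0(X,Y),\qquad P_0=9X^2-2XY+Y^2-8X .$$
Arbitrary values at their five projections $(X,Y)$ are interpolated by a unique
combination of $1,X,Y,XY,Y(Y-1)$, and the same holds at nearby points. So, when $\eps$,
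$\delta/\eps$ and $1/N$ are small, there is a quadratic polynomial $P$ close to $P_0$
such that
$$P(X,Y)-Z+\pi Z^2/N=0$$
at the five frequencies of $f$. In particular $P(0,0)=0$, and so the sixth frequency
satisfies this equation too. The quadratic part is positive definite. Hence the six
frequencies lie on an ellipsoid $|L(k-k_0)|=1$, where $L$ is a positive definite
symmetric matrix. The function
$$r\longmapsto e^{-ik_0\cdot Lr}\,\psi(Lr)$$
is a superposition of six plane waves. Its vortex links are the images of those of
$\psi$ under $L^{-1}$, which preserves orientation. This proves the first assertion.

For the second, take any link with $27$ components of distinct knot types, and apply
Proposition \ref{prop:five}.
\end{proof}

For links in the three-dimensional torus, this sharpens the theorem of \cite{EPT}.

\begin{corollary}
Let $K$ be a link. For every sufficiently large odd integer $m$, the Laplacian of
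$\RR^3/2\pi\ZZ^3$ has a complex eigenfunction with eigenvalue $m^2$ and only six Fourier
modes, which has a vortex link of type $K$ inside a small ball.
\end{corollary}

\begin{proof}
The points of $\frac1m\ZZ^3$ on the unit sphere become equidistributed as $m\to\infty$
through odd values \cite{Du}. Move the six frequencies to nearby points of this set. The
vortex link persists. Then replace $r$ by $mr$.
\end{proof}

\begin{remark}
As in \cite{EP,EPT}, the link is only a part of the zero set. This cannot be avoided
here: an exponential sum is almost periodic, so each of its vortex links recurs
infinitely often. Our proof gives no estimate for $N$.
\end{remark}

\begin{remark}
With four waves, every vortex link is trivial. Indeed, after a perturbation, a division
by one exponential and a linear change of variables, the sum has the form
$P(x,y)+ce^{iz}$. Each vortex loop is then a graph over a simple closed component of the
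plane curve $|P|=|c|$, and the loops can be slid vertically into distinct horizontal
planes. So the least number of waves which produces all {\em knots} is five or six. We
have not decided between these two values, and we do not know whether five waves can
produce any nontrivial knot.
\end{remark}

\begin{thebibliography}{OPD}

\bibitem[BD]{BD} M. V. Berry, M. R. Dennis, {\em Knotted and linked phase singularities
in monochromatic waves}, Proc. R. Soc. Lond. A 457 (2001), 2251--2263.

\bibitem[B]{B} B. Bode, {\em Complex optical vortex knots}, arXiv:2407.19443.

\bibitem[CS]{CS} Y. Canzani, P. Sarnak, {\em Topology and nesting of the zero set
components of monochromatic random waves}, Comm. Pure Appl. Math. 72 (2019), 343--374.

\bibitem[De]{De} M. R. Dennis, {\em Braided nodal lines in wave superpositions},
New J. Phys. 5 (2003), 134.

\bibitem[DK]{DK} M. R. Dennis, R. P. King, B. Jack, K. O'Holleran, M. J. Padgett,
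{\em Isolated optical vortex knots}, Nature Physics 6 (2010), 118--121.

\bibitem[Du]{Du} W. Duke, {\em Rational points on the sphere}, Ramanujan J. 7 (2003),
235--239.

\bibitem[EP]{EP} A. Enciso, D. Peralta-Salas, {\em Submanifolds that are level sets of
solutions to a second-order elliptic PDE}, Adv. Math. 249 (2013), 204--249.

\bibitem[EPT]{EPT} A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, {\em High-energy
eigenfunctions of the Laplacian on the torus and the sphere with nodal sets of
complicated topology}, arXiv:1810.09277.

\bibitem[HW]{HW} G. H. Hardy, E. M. Wright, {\em An Introduction to the Theory of
Numbers}, 4th ed., Oxford University Press, 1960.

\bibitem[KM]{KM} M. Kapovich, J. Millson, {\em On the moduli space of polygons in the
Euclidean plane}, J. Differential Geom. 42 (1995), 430--464.

\bibitem[KP]{KP} P.-V. Koseleff, D. Pecker, {\em Every knot is a billiard knot},
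arXiv:1106.5600.

\bibitem[NB]{NB} J. F. Nye, M. V. Berry, {\em Dislocations in wave trains},
Proc. R. Soc. Lond. A 336 (1974), 165--190.

\bibitem[OPD]{OPD} K. O'Holleran, M. J. Padgett, M. R. Dennis, {\em Topology of optical
vortex lines formed by the interference of three, four, and five plane waves},
Opt. Express 14 (2006), 3039--3044.

\bibitem[R]{R} T. Rado\.zycki, {\em Knotted nodal lines in superpositions of
Bessel--Gaussian light beams}, Phys. Rev. A 103 (2021), 013509.

\bibitem[SV]{SV} M. Soret, M. Ville, {\em Lissajous and Fourier knots}, arXiv:1507.00880.

\end{thebibliography}

\end{document}
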